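\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[$q$-deformed unitary ensembles]{$q$-deformed unitary ensembles:\\ quantum matrix models and strong asymptotic freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unitary ensembles on a $q$-lattice are the eigenvalue laws of matrices invariant under the Drinfeld--Jimbo quantum unitary group. We prove that independent matrices of this kind, together with deterministic matrices and their quantum rotations, are strongly asymptotically free when $N\to\infty$ and $q\to1$ at any relative rate. This extends the theorems of Voiculescu, Haagerup--Thorbj{\o}rnsen and Collins--Male to the quantum group. As applications, we find the limiting law and spectrum of every self-adjoint polynomial in independent $q$-deformed GUE matrices, derive the $q$-deformed semicircle law from a free compression, and show that the $q$-weighted Littlewood--Richardson rule is governed by free multiplicative convolution.
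\end{abstract}
\maketitle

\section{Introduction}

\subsection{Unitary invariant ensembles and freeness}
A unitary invariant Hermitian random matrix has the form $X=UDU^*$, where $D$ is diagonal and $U$ is an independent Haar unitary. Spectral moments describe one such matrix. Several are described by the following result, in which $\tr$ is the normalised trace on the algebra $\M_N$ of $N\times N$ matrices.

\begin{prop}[\textbf{Strong asymptotic freeness}, cf.\ \cite{Vo91,HT05,CM14}]\label{classical}
Let $X^{(1)},\dots,X^{(r)}$ be independent unitary invariant Hermitian matrices. Suppose that almost surely the spectral measure of $X^{(i)}$ converges to a compactly supported law $\mu_i$, and its spectrum converges to $\supp\mu_i$. Let $z_1,\dots,z_r$ be free for a faithful state $\varphi$, with laws $\mu_i$. Then for every noncommutative polynomial $P$, almost surely $\tr P(X)\to\varphi(P(z))$ and $\|P(X)\|\to\|P(z)\|$.
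\end{prop}

\subsection{Ensembles on the $q$-lattice}
Let $0<q<1$ and $\mathbb L=\{\pm q^k:k\ge0\}$. A $q$-deformed unitary ensemble is a random $N$-element subset $x$ of $\mathbb L$ with
\[
\mathbb P(x)\propto\prod_{j<k}(x_j-x_k)^2\prod_j|x_j|\,\omega(x_j).
\]
The weight $\omega(y)=(qy,-qy;q)_\infty$ gives the $q$-deformed GUE. For this weight and $q=e^{-\lambda/N}$, Byun, Forrester and Oh \cite{BFO24} proved that
\begin{equation}\label{BFO}
\frac1N\,\E\sum_jx_j^{2p}\longrightarrow\frac1{\lambda p}I_{1-e^{-\lambda}}(p+1,p),
\end{equation}
where $I$ is the regularised incomplete beta function. They also found that the limiting density changes form at $\lambda=\log2$.

Our small parameter will be
\[
\eps=\eps_N:=\frac{1-q}{1-q^N},\qquad \max\Big(1-q,\frac1N\Big)\le\eps\le1-q+\frac1N .
\]
We encode a configuration $x$ by the measure
\begin{equation}\label{nu}
\nu_x=\eps\sum_i\Big(\prod_{j\ne i}\frac{x_i-qx_j}{x_i-x_j}\Big)\delta_{x_i},
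\end{equation}
a $q$-analogue of the Perelomov--Popov measure of \cite{BG15}. It has total mass one, and partial fractions give
\begin{equation}\label{MK}
\prod_j\frac{1-qux_j}{1-ux_j}=1+(1-q^N)\sum_{k\ge1}u^k\int y^k\,d\nu_x(y).
\end{equation}

\subsection{Quantum unitary and quantum Hermitian matrices}
Put $v=\sqrt q$, $\kappa=v^{-1}-v$ and
\begin{equation}\label{R}
R=v^{-1}\sum_ie_{ii}\otimes e_{ii}+\sum_{i\ne j}e_{ij}\otimes e_{ji}+\kappa\sum_{i>j}e_{ii}\otimes e_{jj}.
\end{equation}
This matrix is self-adjoint, satisfies the braid relation, and has $R-R^{-1}=\kappa$ and $\|R^{\pm1}\|\le v^{-1}$. We use subscripts to indicate the tensor legs on which a matrix acts.

The quantum unitary group is given by the universal $*$-algebra generated by the entries $u_{ij}$ of a unitary matrix $U$ with $RU_1U_2=U_1U_2R$, and by the coproduct $\Delta u_{ij}=\sum_ku_{ik}\otimes u_{kj}$; see \cite{KS97,NT13}. It has a unique Haar state. We call $U$ a \emph{quantum Haar unitary}, and write $\E$ for the Haar state applied entrywise.

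Let $J$ be the matrix with ones on the antidiagonal and zeros elsewhere. The two normalised quantum traces are
\[
\tau(A)=\sum_jw_jA_{jj},\qquad \tau'(A)=\tau(JAJ),\qquad w_j=\eps q^{j-1}.
\]
For $A\in\M_N$ one has $\E[UAU^*]=\tau(A)$, $\E[U^*AU]=\tau'(A)$ and $\tau(UAU^*)=\tau(A)$.

A \emph{quantum Hermitian matrix} is a self-adjoint $N\times N$ matrix $Z$ of bounded operators satisfying the reflection equation
\begin{equation}\label{RE}
RZ_1RZ_1=Z_1RZ_1R.
\end{equation}
At $q=1$ this says that the entries commute. We say that $Z$ \emph{has eigenvalues $x$} if $\tau(Z^k)=\int y^k\,d\nu_x$ for all $k$. Since $\tau$ is faithful, the spectrum of $Z$ is then $\supp\nu_x$.

Every $N$-element subset $x\subset\mathbb L$ is the set of eigenvalues of some $Z_x$; see \cite{DM24} or Theorem~\ref{corner}. The matrix model of a $q$-deformed ensemble is
\begin{equation}\label{model}
X=UZ_xU^*,
\end{equation}
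with $x$ drawn from the ensemble. Here and below, independent objects act on different factors of a tensor product of Hilbert spaces, and $\E$ includes an arbitrary state on the entries of $Z_x$.

\subsection{Objectives and previous literature}
The works \cite{MPS20,FLSY23,BFO24,BJO25,BJM26} give $q$-analogues of the Harer--Zagier formula, the semicircle law and the Marchenko--Pastur law. They concern the eigenvalues of a single matrix with a special weight. Our aim is to prove Proposition~\ref{classical} for the models \eqref{model}, for any number of matrices and arbitrary eigenvalues.

For the \emph{free} quantum groups, whose Haar integrals are indexed by noncrossing partitions, asymptotic freeness is known \cite{BC07,CS11,BK16}, as is a strong version for $O_N^+$ \cite{Br14}. For matrices built from representations of the undeformed group $U(N)$, freeness in moments and its consequences for tensor products are the subject of \cite{Bi95,BG15,CNS18}. To our knowledge, even freeness in moments is new for the Drinfeld--Jimbo deformation. In this case neither the Haar state nor $\tau$ is tracial. Moreover, for $q=e^{-\lambda/N}$ the braiding of $U$ with its conjugate is not close to the flip, so the problem is not a small perturbation of the classical one.

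We construct projections which, on the low degree part of the Peter--Weyl decomposition, nearly satisfy the relations of the first-letter projections of a free product. The exact relations were studied by Ricard and Xu \cite{RX06} and Hasegawa \cite{Ha19}, and Section~\ref{sec:free} adapts the argument of \cite{RX06}. Approximate Cuntz relations for matrices of creation operators appear in \cite{Sh26}, and Fock space estimates for Gaussian matrices in \cite{BKNPW26}. The new estimates are those of Section~\ref{sec:proj}.

\section{Main results}

\subsection{Strong asymptotic freeness}
Let $U^{(1)},\dots,U^{(r)}$ be independent quantum Haar unitaries. Let $\A_0$ be a unital $*$-subalgebra of $\M_N$, with state $\varphi_0=\tau'$, and put $\pi(a)=a$ on $\A_0$. For each $1\le i\le r$ choose one of the following.
\begin{itemize}
\item[(A)] $\A_i=\M_N$, $\varphi_i=\tau$ and $\pi(a)=U^{(i)}aU^{(i)*}$.
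\item[(B)] $\A_i=C^*(1,Z^{(i)})$, $\varphi_i=\tau$ and $\pi(a)=U^{(i)}aU^{(i)*}$. Here $Z^{(i)}$ is a quantum Hermitian contraction, independent of everything else, such that every $\tau((Z^{(i)})^k)$ is a scalar. For example, $Z^{(i)}=Z_x$.
\item[(C)] $\A_i=C(\mathbb T)$, $\varphi_i$ is normalised Lebesgue measure, and $\pi(z)=U^{(i)}$.
\end{itemize}
If (C) occurs we assume that $\tau=\tau'$ on $\A_0$. This is forced by the formula for $\E[UAU^*]$.

Let $(\A,\varphi)$ be the reduced free product of the $(\A_i,\varphi_i)$, $0\le i\le r$, and let $\mathcal E:\A\to\A_0$ be the $\varphi$-preserving conditional expectation. The map $\pi$ extends to a $*$-homomorphism on the algebraic free product. A \emph{generator} is a contraction in $\A_0$ or in an algebra of type (A), or one of the elements $Z^{(i)}$ and $z$.

\begin{thm}[\textbf{Strong asymptotic freeness of quantum matrices}]\label{main}
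Fix $r$, a noncommutative $*$-polynomial $P$ and $\delta>0$. There are $C,c>0$, depending only on these, such that the following hold for all $N$, all $q\in(0,1)$, and every $p\in\A$ obtained by evaluating $P$ at generators.
\begin{itemize}
\item[(i)] \textup{\textbf{(Moments and concentration)}} We have
\[
\|\E[\pi(p)]-\mathcal E(p)\|\le C\eps .
\]
In particular $|\tau'(\E[\pi(p)])-\varphi(p)|\le C\eps$. For every state $\psi$ on $\M_N$, the operator $\zeta=(\psi\otimes\mathrm{id})(\pi(p)-\mathcal E(p))$ satisfies
\[
\E[(\zeta^*\zeta)^k]\le(Ck\eps)^k,\qquad k\ge1.
\]
\item[(ii)] \textup{\textbf{(Absence of outliers)}} For $1\le k\le c/\eps$ we have
\[
\|\E[\pi(p)^k]\|\le(\|p\|+\delta)^k.
\]
If $p=p^*$, then
\begin{equation}\label{outliers}
\big\|\E\big[\mathbf 1_{\{y:\,\dist(y,\spec p)\ge\delta\}}(\pi(p))\big]\big\|\le Ce^{-c/\eps}.
\end{equation}
\end{itemize}
\end{thm}

The constants do not depend on the eigenvalues in (B). By conditioning, the theorem therefore applies to independent $q$-deformed ensembles with arbitrary weights. Remark~\ref{sharp} shows that $q\to1$ is necessary and that the order $1/\eps$ in \eqref{outliers} is optimal. We do not track the dependence of $c$ on $\delta$.

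\begin{rem}[Continuum limit $q\to1$]
At $q=1$ we have $\eps=1/N$ and $\tau=\tau'=\tr$, and $U$ is an ordinary Haar unitary. The statements then take the form of a quantitative version of Proposition~\ref{classical}, with deterministic matrices included.
\end{rem}

\subsection{The $q$-deformed GUE}
The $q$-deformed GUE is a corner of a large quantum involution, with no rescaling.

\begin{thm}[\textbf{The $q$-deformed GUE as a corner}]\label{corner}
Let $M\ge N$ be even, take $U$ and $J$ of size $M$, and let $Z_{[M]}$ be the lower right $N\times N$ corner of $UJU^*$. Then $Z_{[M]}$ is a quantum Hermitian contraction, and the operators $\tau(Z_{[M]}^k)$, $k\ge1$, commute. As $M\to\infty$ they converge jointly in distribution to the moments $\int y^k\,d\nu_x$, where $x$ is the $q$-deformed GUE of size $N$. Every $N$-element subset of $\mathbb L$ is the set of eigenvalues of a quantum Hermitian contraction.
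\end{thm}

This is akin to the appearance of big $q$-Jacobi weights on quantum Grassmannians \cite{DS99}. Its proof uses known properties of the reflection equation \cite{GPS97} and of Hecke characters \cite{Ra91}.

For $0<t\le1$, let $\mu_t$ be the law of a symmetric $\pm1$ variable compressed by a free projection of trace $t$. It is the free binomial, or Kesten--McKay, law \cite{NS06}
\begin{equation}\label{mut}
\mu_t=\frac{\sqrt{(4t(1-t)-y^2)_+}}{2\pi t(1-y^2)}\,dy+\Big(1-\frac1{2t}\Big)_+(\delta_1+\delta_{-1}).
\end{equation}

\begin{thm}[\textbf{Polynomials in independent $q$-deformed GUE matrices}]\label{qGUE}
Fix $\lambda>0$, and let $q=e^{-\lambda/N}$ and $t=1-e^{-\lambda}$. The constants below do not depend on $N$.
\begin{itemize}
\item[(i)] Let $x$ be the $q$-deformed GUE. For every $k\ge1$ and $\delta>0$, with probability at least $1-Ce^{-cN}$,
\[
\Big|\int y^k\,d\nu_x-\int y^k\,d\mu_t\Big|\le\delta,\qquad \supp\nu_x\subset\supp\mu_t+(-\delta,\delta).
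\]
\item[(ii)] Let $X^{(1)},\dots,X^{(r)}$ be independent copies of its matrix model \eqref{model}, and let $z_1,\dots,z_r$ be free with law $\mu_t$. For every self-adjoint polynomial $P$ and $\delta>0$,
\begin{gather*}
\|\E[P(X)]-\varphi(P(z))\|\to0,\\
\big\|\E\big[\mathbf 1_{\{y:\,\dist(y,\spec P(z))\ge\delta\}}(P(X))\big]\big\|\le Ce^{-cN}.
\end{gather*}
\end{itemize}
\end{thm}

\begin{rem}[The $q$-deformed semicircle law]
Take logarithms in \eqref{MK} and use (i). Coefficient by coefficient in $u$, almost surely,
\begin{align*}
\frac\lambda N\sum_{k\ge1}u^k\sum_jx_j^k\longrightarrow{}&\log\frac{1-2(1-t)u^2+\sqrt{1-4t(1-t)u^2}}{2(1-u^2)}\\
={}&\sum_{p\ge1}\frac{I_t(p+1,p)}p\,u^{2p}.
\end{align*}
The equality holds because both sides vanish at $t=0$ and have $t$-derivative $((1-4t(1-t)u^2)^{-1/2}-1)/(1-t)$. This recovers \eqref{BFO}. The critical value $\lambda=\log2$ is the value $t=1/2$ beyond which the projection must intersect the eigenspaces of the involution, creating the atoms in \eqref{mut}.
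\end{rem}

\begin{rem}[Sharpness]\label{sharp}
Take $N=1$ in Theorem~\ref{corner}, and note that $\eps_M\to1-q$. The corner converges to the discrete $q$-Hermite law, whose fourth moment is $(1-q)(1-q^3)$. Freeness would give $\mu_{1-q}$, whose fourth moment is $(1-q)(1-q^2)$. So asymptotic freeness fails for every fixed $q<1$. The discrete $q$-Hermite law also has mass $1/(-1;q)_\infty\ge\frac12e^{-1/(1-q)}$ at the point $1$, whereas $\supp\mu_{1-q}$ shrinks to $\{0\}$ as $q\to1$. So the order $1/\eps$ in \eqref{outliers} cannot be improved.
\end{rem}

\subsection{The $q$-weighted Littlewood--Richardson rule}
Theorem~\ref{main} also has consequences for ordinary random partitions. For a partition $\alpha$ with at most $N$ parts, let $\nu_\alpha$ be the measure \eqref{nu} for $x_i=q^{\alpha_i+N-i}$, and let $d_\alpha=s_\alpha(1,q,\dots,q^{N-1})$. Given $\alpha$ and $\beta$, choose $\gamma$ with probability $c_{\alpha\beta}^\gamma d_\gamma/(d_\alpha d_\beta)$, where $c_{\alpha\beta}^\gamma$ is the Littlewood--Richardson coefficient.

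\begin{thm}[\textbf{Tensor products and free multiplicative convolution}]\label{LR}
Let $\Sigma=\{0\}\cup\supp(\nu_\alpha\boxtimes\nu_\beta)$. For every $k\ge1$ and $\delta>0$ there are $C,c>0$, independent of $N,q,\alpha,\beta$, such that
\begin{gather*}
\Big|\E\int y^k\,d\nu_\gamma-\int y^k\,d(\nu_\alpha\boxtimes\nu_\beta)\Big|\le C\eps,\\
\E\,\nu_\gamma\{y:\dist(y,\Sigma)\ge\delta\}\le Ce^{-c/\eps}.
\end{gather*}
\end{thm}

\section{Approximate free product relations}\label{sec:proj}

Theorem~\ref{main} is trivial if $\eps>1/2$, by a suitable choice of $C$ and $c$. In the estimates of this section and the next we therefore assume $\eps\le1/2$. Then $N\ge2$, $q\ge1/2$ and $\kappa\le2\eps$.

\subsection{Representations and braiding}\label{facts}
We use the following standard facts \cite{KS97,NT13}.

The irreducible unitary representations $W_\alpha$ are indexed by integers $\alpha_1\ge\dots\ge\alpha_N$, and have the fusion rules of $U(N)$. Define the \emph{degree} of $W_\alpha$ to be $\sum_i|\alpha_i|$. The product $U\otimes W_\alpha$ is the sum of the $W_{\alpha+e_i}$ for which $\alpha+e_i$ is nonincreasing. The degree drops by one if $\alpha_i<0$, and rises by one otherwise.

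The conjugate representation $\bar U$ has entries $\sqrt{w_i/w_j}\,u_{ij}^*$. The unit vector
\[
\rho=\sum_i\sqrt{w_i}\,e_i\otimes e_i
\]
is invariant in $U\otimes\bar U$.

For unitary representations $V,W$ there are invertible intertwiners $R_{V,W}:V\otimes W\to W\otimes V$, natural in both arguments, with
\[
R_{V,W\otimes W'}=(1\otimes R_{V,W'})(R_{V,W}\otimes1),\qquad R_{V,W}^*=R_{W,V},\qquad R_{U,U}=R.
\]
The operator $R_{\bar U,\bar U}$ is $R$ with its legs exchanged. Thus
\begin{equation}\label{g}
g:=R_{\bar U,\bar U}^{-1}=v\sum_ie_{ii}\otimes e_{ii}+\sum_{i\ne j}e_{ij}\otimes e_{ji}-\kappa\sum_{i>j}e_{ii}\otimes e_{jj},
\end{equation}
and $g^{-1}=g+\kappa$. Finally, put $\Omega_W=R_{U,W}^*R_{U,W}$. The formula for the ribbon element says that
\begin{equation}\label{monodromy}
\Omega_{W_\alpha}\text{ acts on }W_{\alpha+e_i}\subset U\otimes W_\alpha\text{ as the scalar }q^{i-1-\alpha_i}.
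\end{equation}

\subsection{A braided transpose}
For an $N\times N$ matrix $B$ with operator entries, define another such matrix by
\[
\widehat B=\rho_{01}^*\,B_0\,g_{12}\,\rho_{01}.
\]
It acts on leg $2$, and it will control the error terms.

\begin{lem}\label{transpose}
If $B\in\M_N$, then $\|\widehat B\|\le4\eps\|B\|$. If $Z$ is as in \textup{(B)}, then $\|\widehat{Z^k}\|\le2^{k+2}\eps$.
\end{lem}

\begin{proof}
By \eqref{g},
\[
\widehat B=\sum_{i,j}\sqrt{w_iw_j}\,B_{ij}e_{ji}-\sum_j\Big((1-v)w_jB_{jj}+\kappa\sum_{i>j}w_iB_{ii}\Big)e_{jj}.
\]
Since $w_i\le\eps$ and transposition preserves the norm of a scalar matrix, the first claim follows.

Transposition can increase the norm of a matrix of operators by a factor $N$, so the second claim needs \eqref{RE}. Use five legs and put $\boldsymbol\rho=\rho_{14}\rho_{23}$. From \eqref{R} and \eqref{g},
\begin{equation}\label{three}
\rho_{23}^*R_{12}g_{34}\rho_{23}=\rho_{14}\rho_{14}^*,\qquad g_{34}^{-1}\boldsymbol\rho=R_{12}\boldsymbol\rho,\qquad \rho_{23}^*R_{12}\rho_{23}=\eps/v.
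\end{equation}
To check the first identity, apply its left side to $e_a\otimes e_b$. The result is $\sqrt{w_a}\,\rho$ if $a=b$ and zero if $a<b$. If $a>b$, it is $e_a\otimes e_b$ times $\kappa(vw_b-v^{-1}w_a-\kappa\sum_{b<m<a}w_m)=0$.

Let $A=Z^k$. The braid relation gives $g_{45}^{-1}g_{34}g_{45}=g_{34}g_{45}g_{34}^{-1}$, and \eqref{RE} shows that $A_1$ commutes with $R_{12}Z_1R_{12}$. Hence, by \eqref{three},
\begin{align*}
(\widehat A+\kappa\tau(A))\widehat Z
&=\rho_{14}^*A_1g_{45}^{-1}\,\rho_{14}\rho_{14}^*\,Z_1g_{45}\rho_{14}\\
&=\boldsymbol\rho^*(A_1R_{12}Z_1)(g_{45}^{-1}g_{34}g_{45})\boldsymbol\rho\\
&=\boldsymbol\rho^*(R_{12}^{-1}A_1R_{12}Z_1R_{12})\,g_{45}\,\boldsymbol\rho\\
&=\boldsymbol\rho^*(Z_1R_{12}A_1)\,g_{45}\,\boldsymbol\rho=\frac\eps v\,\widehat{Z^{k+1}}.
\end{align*}
Put $y_k=(v/\eps)\widehat{Z^k}$. We have shown that $y_{k+1}=(y_k+(1-q^N)\tau(Z^k))y_1$. Therefore
\[
y_k=y_1^k+\sum_{j=1}^{k-1}b_jy_1^{k-j}
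\]
with scalars $|b_j|\le1$. The operator $y_1$ is self-adjoint, and $\|y_k\|\le1/\eps$ for all $k$ by definition. A point $s\in\spec y_1$ with $|s|>2$ would give $\|y_k\|\ge|s|^k(1-\frac1{|s|-1})\to\infty$. So $\|y_1\|\le2$, and then $\|y_k\|\le2^{k+1}$.
\end{proof}

\subsection{The degree-lowering projection}
For irreducible $W$, let $D_W$ be the projection of $U\otimes W$ onto the constituents of degree less than that of $W$. Extend this definition to direct sums. Number the leg of $U$ by $0$, and let $\Tr_0$ be the ordinary partial trace over it.

\begin{prop}\label{down}
There is an absolute constant $C$ such that the following hold for every irreducible $W$ of degree $d$.
\begin{itemize}
\item[(i)] There is a positive operator $\widetilde D_W$ with $\|D_W-\widetilde D_W\|\le Cd\eps$ and $\|\Tr_0\widetilde D_W\|\le Cd\eps$.
\item[(ii)] Let $B$ act on leg $0$, with entries acting on a separate Hilbert space, and suppose $\tau(B)$ is a scalar. Then
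\[
\|D_WBD_W-\tau(B)D_W\|\le Cd\,(\eps\|B\|+\|\widehat B\|).
\]
\end{itemize}
\end{prop}

\begin{proof}
If $d=0$ or $d\eps>1/2$, take $\widetilde D_W=0$; both claims are then trivial. Assume $0<d\eps\le1/2$, so that $q^{-d}\le2$. For any representation $V$ put
\[
Y_V=\frac{1-\Omega_V}{1-q^N}.
\]
Suppose all constituents $W_\alpha$ of $V$ have degree at most $d$. The exponent in \eqref{monodromy} lies in $[-d,d]$ if $\alpha_i\ge0$, and in $[N-d,N+d]$ if $\alpha_i<0$. As $q^{-d}-1\le2d(1-q)$, this gives
\begin{equation}\label{YD}
\|Y_V-D_V\|\le2d\eps,\qquad \|R_{U,V}\|^2=\|\Omega_V\|\le2.
\end{equation}
The product rule for the braiding gives
\begin{equation}\label{additive}
Y_{V\otimes V'}=Y_V\otimes1+(R_{V,U}\otimes1)(1\otimes Y_{V'})(R_{U,V}\otimes1).
\end{equation}

For some $a\le d$, the representation $W$ embeds isometrically in $V\otimes V'$, where $V=\bar U^{\otimes a}$ and $V'=U^{\otimes(d-a)}$. Then $D_W$ is the restriction of $D_{V\otimes V'}$. Since $D_{V'}=0$, equations \eqref{YD} and \eqref{additive} yield
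\begin{equation}\label{reduce}
\|D_{V\otimes V'}-Y_V\otimes1\|\le6d\eps .
\end{equation}

By \eqref{monodromy}, $Y_{\bar U}=\rho\rho^*$. Number the legs of $V$ by $1,\dots,a$, and write $g_k=g_{k,k+1}$. Iterating \eqref{additive} gives
\begin{equation}\label{frame}
Y_V=\sum_{k=1}^aS_kS_k^*,\qquad S_k=g_{k-1}\cdots g_1\,\rho_{01}.
\end{equation}
Indeed, with $V_k=\bar U^{\otimes(k-1)}$ the iteration produces the operator $(R_{V_k,U}\otimes1)(1\otimes\rho)$. Naturality gives $R_{V_k,U\otimes\bar U}(1\otimes\rho)=\rho\otimes1$, so this operator equals $(1\otimes R_{V_k,\bar U}^{-1})(\rho\otimes1)=S_k$.

A product of at most $2d$ factors $g_j$ has norm at most $2$, and $\|\Tr_0\rho\rho^*\|=\eps$. Hence $\|\Tr_0Y_V\|\le2d\eps$. Together with \eqref{reduce}, this proves (i), with $\widetilde D_W$ the compression of $Y_V\otimes1$ to $U\otimes W$.

For (ii), note that $B$ commutes with every $g_j$, so
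\[
S_k^*BS_l=\rho_{01}^*B\,g_1\cdots g_{k-1}\,g_{l-1}\cdots g_1\,\rho_{01}.
\]
If $k=l$, repeated use of $g_j^2=1-\kappa g_j$ gives $\|S_k^*BS_k-\tau(B)\|\le2d\kappa\|B\|$. If $k<l$, the braid relation gives
\[
g_1\cdots g_{k-1}\,g_{l-1}\cdots g_1=(g_{l-1}\cdots g_2)\,g_1\,(g_2\cdots g_k).
\]
The bracketed factors do not touch legs $0$ and $1$, so $\|S_k^*BS_l\|\le2\|\widehat B\|$. For $k>l$ use the adjoint word.

The row $S=(S_1,\dots,S_a)$ therefore satisfies $\|S^*BS-\tau(B)\|\le4d\eps\|B\|+2d\|\widehat B\|$. Also $\|S\|^2=\|Y_V\|\le2$ by \eqref{YD}. Since
\[
Y_VBY_V-\tau(B)Y_V=S(S^*BS-\tau(B))S^*,
\]
claim (ii) follows from \eqref{reduce}.
\end{proof}

The bound on the partial trace makes projections on different legs almost orthogonal.

\begin{lem}\label{monogamy}
Let $X$ and $Y$ be positive operators on $\C^N\otimes H$ and $\C^N\otimes H'$, and let $B\in\M_N$. On $\C^N\otimes H\otimes H'$ we have
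\[
\|X^{1/2}BY^{1/2}\|^2\le\|B\|^2\,\|\Tr_0X\|\,\|\Tr_0Y\|.
\]
\end{lem}

\begin{proof}
Put $\xi_j=X^{1/2}e_j:H\to\C^N\otimes H$ and $\eta_j=e_j^*BY^{1/2}:\C^N\otimes H'\to H'$. The operator in question is $\sum_j\xi_j\otimes\eta_j=\sum_j(1\otimes\eta_j)(\xi_j\otimes1)$, a row times a column. Its squared norm is at most $\|\sum\eta_j\eta_j^*\|\,\|\sum\xi_j^*\xi_j\|$. Finally $\sum\xi_j^*\xi_j=\Tr_0X$ and $\sum\eta_j\eta_j^*=\Tr_0(BYB^*)\le\|B\|^2\Tr_0Y$.
\end{proof}

\subsection{Projections on the Peter--Weyl space}
Let $L^2$ be the GNS space of the Haar state. It is the orthogonal sum of the spaces of matrix coefficients of the $W_\alpha$, so it is graded by degree. By the orthogonality relations, each summand is a tensor product $H_\alpha'\otimes H_\alpha$. The factors correspond to the row and column index, and $H_\alpha$ is the Hilbert space of $W_\alpha$.

On $\C^N\otimes L^2$ let $Q^-=\bigoplus_\alpha D_{W_\alpha}$, acting on $\C^N$ and on the factors $H_\alpha$. Multiplication by $U$ turns coefficients of $W_\alpha$ into coefficients of $U\otimes W_\alpha$. So it lowers the degree by one on the range of $Q^-$, and raises it by one on the range of $1-Q^-$.

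Conjugation by $J\otimes J$ exchanges the legs of $R$. Hence $U\mapsto JU^*J$ defines an involutive $*$-automorphism $\theta$. It reverses the coproduct, so it preserves the Haar state and induces a unitary $\Theta$ on $L^2$. The vectors of degree at most $d$ are spanned by the monomials of length at most $d$ in the $u_{ij},u_{ij}^*$, so $\Theta$ preserves the degree. Conjugation by $\Theta$ turns the operators $(\mathrm{id}\otimes f)\Delta$, which are those acting on the $H_\alpha$, into the operators $(f\theta\otimes\mathrm{id})\Delta$, which act on the $H_\alpha'$.

Put $Q^+=(J\otimes\Theta)Q^-(J\otimes\Theta)$. It acts on $\C^N$ and the factors $H_\alpha'$, and it plays for $U^*$ the role that $Q^-$ plays for $U$. The adjoint of the lowering part of $U$ is the raising part of $U^*$, so
\begin{equation}\label{exchange}
UQ^-=(1-Q^+)U.
\end{equation}

Now return to the setting of Theorem~\ref{main}. All operators act on $\C^N\otimes\mathcal K\otimes(L^2)^{\otimes r}$, where $\mathcal K$ is the GNS space for the entries of the $Z^{(i)}$. Let $\Pi_d$ project onto total degree at most $d$. Then $\|\E[X]\|\le\|\Pi_0X\Pi_0\|$.

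Call an operator \emph{tame} if its norm, and the amount by which it can change the degree, are bounded independently of $N$, $q$ and the generators. For tame operators write
\[
X\approx Y\quad\text{if}\quad\|(X-Y)\Pi_d\|\le C(d+1)\eps\ \text{ for all }d\ge0,
\]
with $C$ uniform in the same sense. This relation is preserved by sums, products and adjoints. A \emph{letter} of $\A_i$ is a $*$-polynomial in generators of $\A_i$ whose degree, number of terms and coefficients are bounded uniformly in this sense. Its image under $\pi$ is tame.

Let $Q_i^\pm$ be the projections belonging to $U^{(i)}$. Put $Q_i=Q_i^+$ in cases (A) and (B), and $Q_i=Q_i^++Q_i^-$ in case (C). Put $Q_0=1-\sum_{i\ge1}Q_i$ and $Q_i^\perp=1-Q_i$.

\begin{prop}[\textbf{Approximate free product relations}]\label{relations}
For $0\le i,j\le r$ and every letter $a\in\A_i$,
\[
Q_iQ_j\approx\delta_{ij}Q_i,\qquad Q_i^\perp\pi(a)Q_i^\perp\approx\varphi_i(a)Q_i^\perp.
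\]
\end{prop}

\begin{proof}
Let $B\in\M_N$ be a contraction. Proposition~\ref{down}(ii) and Lemma~\ref{transpose} give
\begin{equation}\label{QBQ}
Q_i^-BQ_i^-\approx\tau(B)Q_i^-,\qquad Q_i^+BQ_i^+\approx\tau'(B)Q_i^+.
\end{equation}
The first relation also holds when $B$ is a letter in case (B). Two different members $Q,Q'$ of the family $(Q_i^\pm)$ share only the leg $\C^N$. So Proposition~\ref{down}(i) and Lemma~\ref{monogamy} give $QBQ'\approx0$. This proves the first claim and, with \eqref{QBQ}, the second claim for $i=0$.

Let $i\ge1$, and drop the index. In cases (A) and (B), \eqref{exchange} gives
\[
Q^\perp UaU^*Q^\perp=UQ^-aQ^-U^*\approx\tau(a)Q^\perp.
\]
In case (C) we have $Q^-Q^\perp\approx0$. If $Q^-U^kQ^\perp\approx0$, then $U^{k+1}Q^\perp\approx Q^+U^{k+1}Q^\perp$ by \eqref{exchange}. This implies both $Q^-U^{k+1}Q^\perp\approx0$ and $Q^\perp U^{k+1}Q^\perp\approx0$. Induction and passage to adjoints give $Q^\perp U^kQ^\perp\approx0$ for each $k\ne0$.
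\end{proof}

\section{Strong asymptotic freeness}\label{sec:free}

\subsection{A Haagerup inequality at low degree}
A \emph{reduced word} of length $n$ is a product $a_1\cdots a_n$ of centred letters, with neighbouring letters in different algebras. We use two results of Ricard and Xu \cite[Theorems 2.5 and 3.1]{RX06}, which hold in any reduced free product with faithful states.
\begin{itemize}
\item[(RX1)] Let $y=\sum_sy_s$ be a finite sum of reduced words of length $n$. Cut all the words at the same position, either as $y_s=u_s(u_s')^*$ or as $y_s=u_sa_s(u_s')^*$ with $a_s$ a letter. Regard $u_s,u_s'$ as vectors in $L^2(\A,\varphi)$. Then, respectively, and for each $j$,
\[
\Big\|\sum_s|u_s\rangle\langle u_s'|\Big\|\le\|y\|,\qquad \Big\|\sum_{s:\,a_s\in\A_j}|u_s\rangle\langle u_s'|\otimes a_s\Big\|\le\|y\|.
\]
\item[(RX2)] The projection of $\A$ onto its homogeneous part of length $n$ has norm at most $\max(1,4n)$.
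\end{itemize}

For a centred letter $a\in\A_i$ put $\ell(a)=Q_i\pi(a)Q_i^\perp$ and $m(a)=Q_i\pi(a)Q_i$. Extend $\ell$ multiplicatively to reduced words, with value $1$ on the empty word. By Proposition~\ref{relations}, $\pi(a)\approx\ell(a)+m(a)+\ell(a^*)^*$. A factor ending in $Q_i$, followed by one beginning with $Q_j$ for $j\ne i$, is $\approx0$. Thus for a reduced word $y$,
\begin{equation}\label{expand}
\pi(y)\approx\sum_{y=u(u')^*}\ell(u)\ell(u')^*+\sum_{y=ua(u')^*}\ell(u)m(a)\ell(u')^*,
\end{equation}
where the sums run over the $2n+1$ cuts of $y$.

\begin{lem}\label{Haagerup}
Let $y$ be a sum of boundedly many reduced words of length $n\ge1$. Then
\[
\|\pi(y)\Pi_d\|\le C_r(2n+1)\|y\|+C\sqrt{(d+1)\eps},
\]
where $C_r$ depends only on $r$, and $C$ is independent of $N$, $q$, $d$ and the generators.
\end{lem}

\begin{proof}
We may assume $(d+1)\eps\le1$. For centred letters $a\in\A_i$ and $b\in\A_j$, Proposition~\ref{relations} gives $\ell(a)^*\ell(b)\approx\delta_{ij}\varphi(a^*b)Q_i^\perp$. By induction, reduced words $u,u'$ of equal positive length satisfy
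\[
\ell(u)^*\ell(u')\approx\varphi(u^*u')\,Q_{i(u)}^\perp,
\]
where $i(u)$ is the index of the last letter of $u$.

Fix a cut. Let $L$ be the row $(\ell(u_s))_s$, and let $G=(\varphi(u_s^*u_{s'}))$ be the Gram matrix. It is block diagonal with respect to $i(u_s)$. So $L^*L\approx G-\mathsf QG\mathsf Q$, where $\mathsf Q=\mathrm{diag}(Q_{i(u_s)})$, or $\mathsf Q=0$ if the $u_s$ are empty.

Let $d'$ exceed $d$ by a constant that bounds all degree changes in \eqref{expand}. Since $\mathsf QG\mathsf Q\ge0$, we get $\Pi_{d'}L^*L\Pi_{d'}\le G+\eta$ with $\eta=C(d+1)\eps$. Hence $L\Pi_{d'}$ is a contraction times $(G+\eta)^{1/2}$. The same holds for the row and the Gram matrix $G'$ of the $u_s'$.

For a cut of the first kind, this and (RX1) give
\[
\Big\|\sum_s\ell(u_s)\ell(u_s')^*\Pi_d\Big\|\le\|(G+\eta)^{1/2}(G'+\eta)^{1/2}\|\le\|y\|+C\sqrt\eta,
\]
because $\|G^{1/2}G'^{1/2}\|=\|\sum_s|u_s\rangle\langle u_s'|\|$. For a cut of the second kind, the terms with $a_s\in\A_j$ contribute at most
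\[
\|Q_j\|^2\,\big\|(G+\eta)^{1/2}\,\mathrm{diag}\big(\pi(a_s)\mathbf 1_{a_s\in\A_j}\big)\,(G'+\eta)^{1/2}\big\|.
\]
The map $\pi$ is a $*$-homomorphism on $\A_j$, and $\|Q_j\|\le2r+1$. So (RX1) bounds this by $(2r+1)^2\|y\|+C\sqrt\eta$. Sum over $j$ and over the cuts in \eqref{expand}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By centring letters one at a time, a fixed polynomial in generators can be written as a scalar plus boundedly many reduced words. The coefficients that appear are bounded, because states are contractive.

\begin{proof}[Proof of \textup{(i)}]
The map $\mathcal E$ fixes $\A_0$ and annihilates all other reduced words. So it suffices to treat a reduced word $p$ which is not a single letter of $\A_0$.

Every term of \eqref{expand} begins with a factor $\ell(a)$, or ends with a factor $\ell(a)^*$, or equals $m(a)$ with $a\notin\A_0$. Substitute $Q_0=1-\sum_{i\ge1}Q_i$. Then $\pi(p)$ is $\approx$ a sum of boundedly many tame products, each of which begins with $BQ_i^\pm$ or ends with $Q_i^\pm B$, for some $i\ge1$ and some bounded $B\in\M_N$. Since $Q_i^\pm\Pi_0=0$ and $B$ commutes with $\Pi_0$, we obtain $\|\Pi_0\pi(p)\Pi_0\|\le C\eps$.

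For a unit vector $\xi\in\C^N$, Proposition~\ref{down}(i) gives
\[
\|Q_i^\pm\xi\,\Pi_d\|^2=\|\xi^*Q_i^\pm\xi\,\Pi_d\|\le Cd\eps.
\]
The state $\psi$ is a convex combination of vector states. So the same decomposition bounds $\|\zeta\Pi_d\|$ and $\|\zeta^*\Pi_d\|$ by $C\sqrt{(d+1)\eps}$. These bounds pass to general $p$ by summation. Since $\zeta$ is tame, applying them $2k$ times gives $\|(\zeta^*\zeta)^k\Pi_0\|\le(Ck\eps)^k$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Split $(p^*p)^n$ into its homogeneous parts, which have lengths at most $2n\deg P$. By Lemma~\ref{Haagerup} and (RX2),
\[
\|\pi(p^*p)^n\Pi_d\|\le C'n^3\|p\|^{2n}+C_n\sqrt{(d+1)\eps},
\]
where $C'$ does not depend on $n$. By Jensen's inequality, the left side is at least $\|\pi(p)\Pi_d\|^{2n}$. The norm $\|p\|$ is bounded in terms of $P$. We can therefore choose first $n$ and then $c$, depending only on $r,P,\delta$, so that
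\[
\|\pi(p)\Pi_d\|\le\|p\|+\delta\qquad\text{whenever }(d+1)\eps\le c.
\]
As $\pi(p)$ is tame, iteration gives $\|\pi(p)^k\Pi_0\|\le(\|p\|+\delta)^k$ for $k\le c/\eps$, with a smaller $c$.

Now let $p=p^*$. The spectra of $p$ and $\pi(p)$ lie in a compact interval $I$ depending only on $P$. Choose a real polynomial $f$ with $|f|\le1/4$ on $\spec p$, and $f\ge1$ at the points of $I$ at distance at least $\delta$ from $\spec p$. The nonempty closed subsets of $I$ form a compact space in the Hausdorff metric, so $f$ can be taken from a finite list depending only on $I$ and $\delta$.

The projection in \eqref{outliers} is at most $\pi(f(p))^{2k}$. By the bound just proved, applied to $f(p)$ with tolerance $1/4$, its expectation has norm at most $2^{-2k}$ whenever $2k\le c/\eps$. This proves \eqref{outliers}.
\end{proof}

\section{Corners and tensor products}

\subsection{Proof of Theorem~\ref{corner}}
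Write $\Tr_q=\tau/\eps$ and $T=vR$. We use the standard identities \cite{GPS97}
\begin{equation}\label{Markov}
(\mathrm{id}\otimes\Tr_q)(T)=1,\qquad(\mathrm{id}\otimes\Tr_q)(R^{\pm1}B_1R^{\mp1})=\Tr_q(B)\,1,
\end{equation}
in which $B$ may have operator entries.

\smallskip\noindent\emph{Step 1: products of traces.}
Let $Z$ be quantum Hermitian and $\mathsf c_k=\Tr_qZ^k$. By \eqref{RE}, $(R^{-1}Z_1^kR)Z_1=Z_1(RZ_1^kR^{-1})$. Tracing out leg $2$ shows that $\mathsf c_k$ commutes with the entries of $Z$.

On $n$ legs, write $R_k=R_{k,k+1}$ and $T_k=vR_k$. These operators represent the Hecke algebra $\mathcal H_n$. Put
\[
Z_{\bar1}=Z_1,\qquad Z_{\overline{k+1}}=R_kZ_{\bar k}R_k^{-1},\qquad Z^{\langle n\rangle}=Z_{\bar1}\cdots Z_{\bar n}.
\]
The operator $R_k$ commutes with $Z_{\bar k}Z_{\overline{k+1}}$ by \eqref{RE} and the braid relation, and with the other factors by the braid relation. So $Z^{\langle n\rangle}$ commutes with $\mathcal H_n$.

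For a partition $\mu$ of $n$, let $T_{(\mu)}$ be the product $T_{n-1}\cdots T_1$ with the factors of index $\mu_1,\mu_1+\mu_2,\dots$ omitted. Then
\begin{equation}\label{traces}
\Tr_q^{\otimes n}\big(Z^{\langle n\rangle}T_{(\mu)}\big)=\prod_i\mathsf c_{\mu_i}.
\end{equation}
To see this, trace out the legs from the last to the first, using \eqref{Markov}. If $T_{k-1}$ is present, leg $k$ occurs only in $Z_{\bar k}^jT_{k-1}=T_{k-1}Z_{\overline{k-1}}^j$, whose partial trace is $Z_{\overline{k-1}}^j$. If it is absent, leg $k$ occurs only in $Z_{\bar k}^j$, whose partial trace is $\mathsf c_j$.

\smallskip\noindent\emph{Step 2: rotations and corners.}
Work in size $M$, and label the basis symmetrically about $0$. On $e_i\otimes e_j$, the operator $R$ acts only through the coordinate $i-j$, and $J_1RJ_1$ acts only through $i+j$. They commute, so $J$ satisfies \eqref{RE}.

Let $K$ be the projection onto the last $N$ coordinates. By \eqref{R}, $K_1K_2$ commutes with $R$, and $K_2RK_2=RK_1K_2$. Put $\mathsf b=R_{n-1}\cdots R_1$. It commutes with $U^{\otimes n}=U_1\cdots U_n$ and with $K^{\otimes n}$, and
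\[
(U_1\cdots U_{n-1})^*\,\mathsf b\,U_1=U_n\,\mathsf b\,(U_2\cdots U_n)^*,\qquad K_n\,\mathsf b\,K_2\cdots K_n=\mathsf b\,K^{\otimes n}.
\]
Since $Z^{\langle n\rangle}=Z^{\langle n-1\rangle}\mathsf bZ_1\mathsf b^{-1}$, induction on $n$ gives $(UJU^*)^{\langle n\rangle}=U^{\otimes n}J^{\langle n\rangle}(U^{\otimes n})^*$. A second induction gives, on the range of $K^{\otimes n}$,
\begin{equation}\label{covariance}
Z_{[M]}^{\langle n\rangle}=K^{\otimes n}\,U^{\otimes n}J^{\langle n\rangle}(U^{\otimes n})^*\,K^{\otimes n}.
\end{equation}
For $n=2$ the right side commutes with $R$. Hence $Z_{[M]}$ satisfies \eqref{RE}.

\smallskip\noindent\emph{Step 3: Schur averages.}
Define symmetric functions $\mathsf q_k$ by
\[
1+(1-q)\sum_{k\ge1}\mathsf q_k(x)u^k=\prod_j\frac{1-qux_j}{1-ux_j}.
\]
They freely generate the algebra of symmetric functions. For a symmetric function $f$, let $f[Z]$ be its image under $\mathsf q_k\mapsto\mathsf c_k$. By \eqref{MK}, $Z$ has eigenvalues $x$ exactly when $f[Z]=f(x)$ for all $f$.

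Let $\chi^\alpha$ be the irreducible characters of $\mathcal H_n$. Ram's Frobenius formula \cite{Ra91} and Schur--Weyl duality state that
\[
\prod_i\mathsf q_{\mu_i}=\sum_\alpha\chi^\alpha(T_{(\mu)})\,s_\alpha,\qquad \Tr_q^{\otimes n}(a)=\sum_\alpha\chi^\alpha(a)\,s_\alpha(1,\dots,q^{N-1})
\]
for $a\in\mathcal H_n$ acting in size $N$.

The operator $\E[U^{\otimes n}J^{\langle n\rangle}(U^{\otimes n})^*]$ is an intertwiner and commutes with $\mathcal H_n$. For $M\ge n$ it is therefore a central element of $\mathcal H_n$. Let $\omega_\alpha$ be its value in the representation $\alpha$. By \eqref{traces}, \eqref{covariance} and the last display,
\[
\E\,s_\alpha[Z_{[M]}]=\omega_\alpha\,s_\alpha(1,\dots,q^{N-1})\qquad\text{for all }N\le M.
\]
For $N=M$ we have $\mathsf c_k=\Tr_qJ^k$. So $1+(1-q)\sum\mathsf c_ku^k=(1-q^Mu^2)/(1-u^2)$, and the eigenvalues are $\pm1,\dots,\pm q^{M/2-1}$. This determines $\omega_\alpha$. The hook-content formula now gives, as $M\to\infty$,
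\begin{equation}\label{Schur}
\begin{split}
\E\,s_\alpha[Z_{[M]}]&=\frac{s_\alpha(1,\dots,q^{N-1})}{s_\alpha(1,\dots,q^{M-1})}\,s_\alpha(\pm1,\dots,\pm q^{M/2-1})\\
&\longrightarrow s_\alpha(\mathbb L)\prod_{(i,j)\in\alpha}(1-q^{N+j-i}).
\end{split}
\end{equation}

The limit is the known Schur average of the $q$-deformed GUE \cite{MPS20,FLSY23}; we recall why. The discrete $q$-Hermite polynomials satisfy $\sum_nH_n(y)u^n/(q;q)_n=(u^2;q^2)_\infty/(yu;q)_\infty$ \cite[Section 14.28]{KLS10}. So the coefficient of $H_k$ in $y^n$ is $h_{n-k}(\mathbb L)(q;q)_n/(q;q)_k$, where $h_n$ is the complete symmetric function. By Andr\'eief's identity, $\E s_\alpha(x)$ is the determinant of these coefficients at $n=\alpha_i+N-i$ and $k=N-j$. The Jacobi--Trudi identity turns it into the limit in \eqref{Schur}.

Thus all joint moments of the $\mathsf c_k$ converge to those of the $\mathsf q_k(x)$. These variables are bounded, so convergence in distribution follows.

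Finally, consider the universal $C^*$-algebra generated by the entries of a quantum Hermitian contraction of size $N$, and take a limit point of the states defined by the $Z_{[M]}$. In this state $(\mathsf c_k)_k$ has the law of $(\mathsf q_k(x))_k$. Every configuration $x$ has positive probability, so $\mathsf c_k\mapsto\mathsf q_k(x)$ is a character of the central subalgebra generated by the $\mathsf c_k$. Extend it to a state. The GNS representation of that state gives $Z_x$. \qed

\subsection{Proof of Theorem~\ref{qGUE}}
(i) Apply Theorem~\ref{main} in even size $M$, with $\A_0=C^*(1,K)$, with $\A_1=\M_M$ of type (A), and with $p=KJK$, where $J\in\A_1$. Then $\pi(p)$ is $Z_{[M]}$ padded with zeros. As $M\to\infty$,
\[
\tau(J)=0,\qquad t_M:=\tau'(K)=\frac{1-q^N}{1-q^M}\to t,\qquad \eps_M\to1-q\le\frac\lambda N.
\]
Hence $\spec p=\supp\mu_{t_M}$, which converges to $\supp\mu_t$, and $\mathcal E(p^k)=(\int y^k\,d\mu_{t_M})K$.

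Let $\psi$ be the size $N$ quantum trace of the corner, and let $M\to\infty$ using Theorem~\ref{corner}. Part (i) of Theorem~\ref{main} gives
\[
\E\Big(\int y^k\,d\nu_x-\int y^k\,d\mu_t\Big)^{2j}\le(Cj/N)^j.
\]
Markov's inequality, with $j$ a small multiple of $N$, proves the first claim.

Let $f:\mathbb R\to[0,1]$ be continuous, equal to $0$ within distance $\delta/2$ of $\supp\mu_t$, and equal to $1$ at distance $\delta$ or more. Part (ii) of Theorem~\ref{main} gives $\E\int f\,d\nu_x\le Ce^{-cN}$. It remains to bound the atoms of $\nu_x$ from below.

In \eqref{nu}, a factor with $x_j/x_i<1$ is at least $q$. A factor with $x_j/x_i=q^{-m}$, $m\ge1$, equals $q(1-q^{m-1})/(1-q^m)$. This vanishes for $m=1$, and $\prod_{m\ge2}(1-q^{m-1})/(1-q^m)=1-q$. So every nonzero atom has mass at least $\eps q^N(1-q)\ge cN^{-2}$. Markov's inequality proves the second claim.

(ii) Condition on the eigenvalues $x^{(1)},\dots,x^{(r)}$, and apply Theorem~\ref{main} with $\A_0=\C$ and all other algebras of type (B). This gives both statements with $z$ replaced by a free family $z'$ with laws $\nu_{x^{(i)}}$. The number $\varphi(P(z'))$ is a polynomial in finitely many moments of these laws, so the first statement follows from (i).

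By a theorem of Skoufranis \cite{Sk15}, if the moments and norms of all polynomials converge in each factor of a reduced free product, then they converge in the free product. Consequently there are $k_0$ and $\delta'$ such that the events in (i), for all $k\le k_0$ and with tolerance $\delta'$, force $\spec P(z')\subset\spec P(z)+(-\delta/2,\delta/2)$. These events fail with probability at most $Ce^{-cN}$, which proves the second statement. \qed

\subsection{Proof of Theorem~\ref{LR}}
For an intertwiner of a representation with itself, let $\tr_q$ be the normalised trace which weights each irreducible constituent by its quantum dimension. For irreducible $W$, the scalars $\tau_W(a)=\E[WaW^*]$ and $\tau_W'(a)=\E[W^*aW]$ are the normalised right and left quantum traces. Applying $\tau_W$ to the rightmost factor of an intertwiner, or $\tau_W'$ to the leftmost, gives an intertwiner with the same value of $\tr_q$ \cite{NT13}.

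Let $W$ and $W'$ be the conjugates of $W_\alpha$ and $W_\beta$. By \eqref{monodromy}, the eigenvalues of $\Omega_W$ are among the numbers $q^{\alpha_i+N-i}$. Weyl's formula for quantum dimensions gives them the weights in \eqref{nu}. Hence, for every polynomial $f$,
\begin{equation}\label{trq}
\tr_qf(\Omega_W)=\int f\,d\nu_\alpha,\qquad \tr_qf(\Omega_{W\otimes W'})=\E\int f\,d\nu_\gamma.
\end{equation}

Put $Z^{(1)}=R_{U,W}R_{U,W}^*$, which acts on $W\otimes U$, and $Z^{(2)}=J\Omega_{W'}J$. Both are positive contractions. The braid relations on $W\otimes U\otimes U$ show that $Z^{(1)}$ satisfies \eqref{RE}. Those on $U\otimes U\otimes W'$ show that $\Omega_{W'}$ satisfies it with leg $2$ in place of leg $1$, so $Z^{(2)}$ satisfies \eqref{RE}. By \eqref{trq}, they are of type (B), with laws $\nu_\alpha$ and $\nu_\beta$.

Let $X^{(i)}=U^{(i)}Z^{(i)}U^{(i)*}$. The intertwining property says that
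\[
UZ^{(1)}U^*=W^*Z^{(1)}W,\qquad U^*\Omega_{W'}U=W'\Omega_{W'}W'^*.
\]
The automorphism $\theta$ carries $JX^{(2)}J$ to $U^{(2)*}\Omega_{W'}U^{(2)}$. Therefore, on $W\otimes U\otimes W'$,
\[
\E\,f(X^{(1)}JX^{(2)}J)=(\tau_W'\otimes\mathrm{id}\otimes\tau_{W'})f(Z^{(1)}\Omega_{W'})=\tr_qf(Z^{(1)}\Omega_{W'}).
\]
The operator $Z^{(1)}\Omega_{W'}$ is conjugate, by the intertwiner $R_{U,W}$, to $R_{U,W}^*\Omega_{W'}R_{U,W}=\Omega_{W\otimes W'}$. With \eqref{trq} we get the exact identity
\begin{equation}\label{exact}
\E\,f(X^{(1)}JX^{(2)}J)=\E\int f\,d\nu_\gamma.
\end{equation}

Apply Theorem~\ref{main} with $\A_0=C^*(1,J)$. The three algebras are commutative, so $\varphi$ is a trace. The elements $z_1=Z^{(1)}$ and $z_2=JZ^{(2)}J$ of $\A$, where now $J\in\A_0$, are free with laws $\nu_\alpha$ and $\nu_\beta$. Part (i) of the theorem and \eqref{exact} give the first claim.

For the second, choose a real polynomial $f_1$ from a finite list, as before, such that $|f_1|\le1/4$ on $\Sigma$, and $f(y):=yf_1(y)\ge1$ at the points of $[0,1]$ at distance at least $\delta$ from $\Sigma$. Then
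\[
f(z_1z_2)=z_1^{1/2}f_1\big(z_1^{1/2}z_2z_1^{1/2}\big)z_1^{1/2}z_2
\]
has norm at most $1/4$. Part (ii) of the theorem and \eqref{exact} give $\E\int f^{2k}\,d\nu_\gamma\le2^{-2k}$ for $2k\le c/\eps$. This proves the second claim. \qed

\begin{thebibliography}{99}

\bibitem{BKNPW26} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang, \emph{Matrix concentration and equivalent operators on Fock spaces}, arXiv:2610.01982.

\bibitem{BC07} T. Banica and B. Collins, \emph{Integration over compact quantum groups}, Publ. Res. Inst. Math. Sci. \textbf{43} (2007).

\bibitem{Bi95} P. Biane, \emph{Representations of unitary groups and free convolution}, Publ. Res. Inst. Math. Sci. \textbf{31} (1995).

\bibitem{Br14} M. Brannan, \emph{Strong asymptotic freeness for free orthogonal quantum groups}, Canad. Math. Bull. \textbf{57} (2014).

\bibitem{BK16} M. Brannan and K. Kirkpatrick, \emph{Quantum groups and generalized circular elements}, Pacific J. Math. \textbf{282} (2016).

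\bibitem{BG15} A. Bufetov and V. Gorin, \emph{Representations of classical Lie groups and quantized free convolution}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem{BFO24} S.-S. Byun, P. J. Forrester and J. Oh, \emph{$q$-deformed Gaussian unitary ensemble: spectral moments and genus-type expansions}, arXiv:2404.03400.

\bibitem{BJM26} S.-S. Byun, Y.-G. Jung and G. Mazzuca, \emph{$q$-deformation of the Marchenko--Pastur law}, arXiv:2601.09427.

\bibitem{BJO25} S.-S. Byun, Y.-G. Jung and J. Oh, \emph{Spectral analysis of $q$-deformed unitary ensembles with the Al-Salam--Carlitz weight}, arXiv:2507.18042.

\bibitem{CM14} B. Collins and C. Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem{CNS18} B. Collins, J. Novak and P. \'Sniady, \emph{Semiclassical asymptotics of $\mathrm{GL}_N(\C)$ tensor products and quantum random matrices}, Selecta Math. \textbf{24} (2018).

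\bibitem{CS11} S. Curran and R. Speicher, \emph{Asymptotic infinitesimal freeness with amalgamation for Haar quantum unitary random matrices}, Comm. Math. Phys. \textbf{301} (2011).

\bibitem{DM24} K. De Commer and S. T. Moore, \emph{Representation theory of the reflection equation algebra I: A quantization of Sylvester's law of inertia}, arXiv:2404.03640.

\bibitem{DS99} M. S. Dijkhuizen and J. V. Stokman, \emph{Some limit transitions between BC type orthogonal polynomials interpreted on quantum complex Grassmannians}, Publ. Res. Inst. Math. Sci. \textbf{35} (1999).

\bibitem{FLSY23} P. J. Forrester, S.-H. Li, B.-J. Shen and G.-F. Yu, \emph{$q$-Pearson pair and moments in $q$-deformed ensembles}, Ramanujan J. \textbf{60} (2023).

\bibitem{GPS97} D. Gurevich, P. Pyatov and P. Saponov, \emph{Hecke symmetries and characteristic relations on reflection equation algebras}, Lett. Math. Phys. \textbf{41} (1997).

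\bibitem{HT05} U. Haagerup and S. Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group}, Ann. of Math. \textbf{162} (2005).

\bibitem{Ha19} K. Hasegawa, \emph{Bass--Serre trees of amalgamated free product $C^*$-algebras}, arXiv:1609.08837.

\bibitem{KS97} A. Klimyk and K. Schm\"udgen, \emph{Quantum groups and their representations}, Springer, 1997.

\bibitem{KLS10} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, 2010.

\bibitem{MPS20} A. Morozov, A. Popolitov and Sh. Shakirov, \emph{Quantization of Harer--Zagier formulas}, Phys. Lett. B \textbf{811} (2020).

\bibitem{NT13} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{NS06} A. Nica and R. Speicher, \emph{Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

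\bibitem{Ra91} A. Ram, \emph{A Frobenius formula for the characters of the Hecke algebras}, Invent. Math. \textbf{106} (1991).

\bibitem{RX06} \'E. Ricard and Q. Xu, \emph{Khintchine type inequalities for reduced free products and applications}, J. Reine Angew. Math. \textbf{599} (2006).

\bibitem{Sh26} D. Shlyakhtenko, \emph{Failure of strong convergence of matrices with fermionic entries}, arXiv:2606.28648.

\bibitem{Sk15} P. Skoufranis, \emph{On a notion of exactness for reduced free products of $C^*$-algebras}, J. Reine Angew. Math. \textbf{700} (2015).

\bibitem{Vo91} D. Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. \textbf{104} (1991).

\end{thebibliography}
\end{document}
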